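\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\B{\mathcal B}\def\one{\mathbf 1}\def\eps{\varepsilon}
\def\Pre{\operatorname{Pre}}\def\Res{\operatorname{Res}}\def\hgt{\operatorname{ht}}
\def\para#1{\bigskip\noindent{\bf #1.}\ }

\title{\bf Induced representations of affine Hecke algebras\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
{\bf Abstract ---} We prove that the hook-length criterion of Leclerc and Thibon for products of evaluation modules holds for every complex value of the parameter $u$, roots of unity included. At a root of unity we also decide, by operations on the crystal graph, whether an arbitrary product of evaluation modules is simple, and whether the product of an evaluation module with an arbitrary simple module is simple.

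\medskip
{\bf Version fran\c caise abr\'eg\'ee ---} Le crit\`ere des \'equerres de Leclerc et Thibon reste vrai pour tout $u\in\C^*$ (Th\'eor\`eme~\ref{TH1}). Aux racines de l'unit\'e, un module d'\'evaluation se scinde en un c\oe ur et une queue de poids imaginaire. Le c\oe ur rel\`eve des $R$-matrices, la queue des r\'eflexions de Saito. On en d\'eduit deux crit\`eres g\'en\'eraux (Th\'eor\`emes~\ref{TH2} et~\ref{TH3}).
}

\bigskip\noindent\rule{5cm}{.4pt}\bigskip

Fix $u\in\C^*$, of multiplicative order $e\le\infty$. The affine Hecke algebra $\widehat H_n(u)$ of $GL(n)$ has generators $T_1,\dots,T_{n-1},y_1^{\pm1},\dots,y_n^{\pm1}$, normalized by $(T_i-u)(T_i+1)=0$ and $T_iy_iT_i=uy_{i+1}$. The $T_i$ generate the finite Hecke algebra. Its simple modules $D_\lambda$ are labelled by the $e$-regular partitions $\lambda$ of $n$ (by all partitions if $e=1$ or $\infty$). Letting $y_1$ act by $z\in\C^*$ turns $D_\lambda$ into the \emph{evaluation module} $D_\lambda(z)$. We write $\odot$ for the induction product and put
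\[
\mathcal Z_\lambda=\{u^{\pm h}:\ h \text{ is the hook length of a cell of }\lambda\}.
\]

\begin{theorem}\label{TH1}
For every $u\in\C^*$, the module $D_\lambda(z_1)\odot\cdots\odot D_\lambda(z_m)$ is simple if and only if $z_j/z_i\notin\mathcal Z_\lambda$ for all $i\ne j$.
\end{theorem}

For $e=\infty$ this is the theorem of Leclerc and Thibon \cite{LT}. In that case it has been extended to distinct partitions by Leclerc, Nazarov and Thibon \cite{LNT}, and Lapid and M\'{\i}nguez \cite{LM} have treated the product of a ladder module, in particular an evaluation module, with any simple module. At roots of unity, the closest results we know concern products of segments modulo $\ell$ \cite{MS}, Specht modules of type $B$ \cite{Fa}, and the imaginary modules of Kleshchev and Muth \cite{Kl,KM}. The $R$-matrix criterion of \cite{KKKO} requires one factor to be \emph{real}, that is, to have a simple square. By Theorem~\ref{TH1}, $D_\lambda(z)$ is real only when $\lambda$ is an $e$-core.

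We shall deduce Theorem~\ref{TH1} from criteria with no reality hypothesis. Assume $2\le e<\infty$ until further notice. Distinct cosets of $u^\Z$ do not interact under induction, so we consider only finite-dimensional modules on which the $y_i$ have eigenvalues in $u^\Z$. In \S3 we split an evaluation module $M$ into a \emph{core} $C$ and a \emph{tail} $U$. The same rule, which depends on $M$, splits any simple module $A$ into simple modules $A'$ and $A''$.

\begin{theorem}\label{TH2}
Let $M$ be an evaluation module and $A$ any simple module. Then $M\odot A$ is simple if and only if $C\odot A$, $M\odot A'$ and $U\odot A''$ are simple. These three conditions are decided by the finite sequences of crystal operations in Propositions~\ref{PC}, \ref{PM} and~\ref{PU}.
\end{theorem}

For evaluation modules the answer takes a symmetric form. It involves the integer $d(C,A)$ given by formula~(\ref{dC}), and a family $\B(U)$ of proper non-empty subsets of $\Z/e\Z$ defined in \S4. Both are read off from the crystal.

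\begin{theorem}\label{TH3}
Let $M_1,\dots,M_m$ be evaluation modules, with cores $C_k$ and tails $U_k$. Then $M_1\odot\cdots\odot M_m$ is simple if and only if, for all $k\ne l$,

{\rm(i)} $d(C_k,M_l)=0$;

{\rm(ii)} $P\subsetneq P'$ or $P'\subsetneq P$ whenever $P\in\B(U_k)$ and $P'\in\B(U_l)$.
\end{theorem}

\para1 We identify our modules with modules over the quiver Hecke algebras of $\widehat{\mathfrak{sl}}_e$ \cite{BK,Ro}. Let $I=\Z/e\Z$. The root lattice has simple roots $\alpha_i$, reflections $s_i$, symmetric pairing $(\,,)$, height $\hgt$, and null root $\delta=\sum\alpha_i$. A \emph{form} means a real linear form on it.

The eigenvalues $(u^{i_1},\dots,u^{i_n})$ of $(y_1,\dots,y_n)$ give the \emph{words} $i_1\cdots i_n$ of a module $A$. For the modules we consider, all words have the same content $|A|=\sum\alpha_{i_k}$. Let $\Pre A$ be the set of contents of their initial segments. Its elements are the \emph{prefixes} of $A$, and those of $|A|-\Pre A$ are the \emph{suffixes}. For a form $\eta$, put $p_A(\eta)=\max_{\Pre A}\eta$, so that $p_{A\odot B}=p_A+p_B$.

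Let $\Res_\gamma A$ be the part of the parabolic restriction whose first factor has content $\gamma$. If $A_1\boxtimes A_2$ is a composition factor of it, we call $A_1$ a \emph{left factor} of $A$. Then $\Pre A_1$ and $\gamma+\Pre A_2$ lie in $\Pre A$. The unit module is $\one$, and $L_i$ is the simple module with word $i$.

We use freely the Mackey filtration, Frobenius reciprocity, and the duality which fixes simple modules and reverses products. In particular the Grothendieck ring is commutative, and subproducts of a simple product are simple. We also need four known facts.

(a) For $A$ simple, the edges of the convex hull of $\Pre A$ are parallel to roots \cite{TW}.

(b) The simple modules form the crystal $B(\infty)$, where $\tilde f_iA$ and $\tilde f_i^*A$ are the heads of $A\odot L_i$ and $L_i\odot A$ \cite{LV}. The largest numbers of letters $i$ ending and beginning a word of $A$ are $\eps_i(A)$ and $\eps_i^*(A)$. We put $E_iA=\tilde e_i^{\,\eps_i(A)}A$ and $E_i^*A=(\tilde e_i^*)^{\eps_i^*(A)}A$. The integer
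\[
d_i(A)=\eps_i(A)+\eps_i^*(A)-(\alpha_i,|A|)
\]
is non-negative, and vanishes if and only if $L_i\odot A$ is simple.

(c) For a dominant weight $\Lambda$, the classes of the simple modules with $\eps_j^*\le\Lambda(\alpha_j)$ for all $j$ form a basis of the integrable module $V(\Lambda)$. The raising generators act by $j$-restriction \cite{Ar,LV}.

(d) If $\eps_i(B)=0$, then $\widehat B=\tilde f_i^{\,d_i(B)}B$ satisfies $d_i(\widehat B)=0$. The Saito reflection $\sigma_iB=E_i^*\widehat B$ has content $s_i|B|$, and $\eps_i(\sigma_iB)=d_i(B)$. The map $\sigma_i$ is a bijection from $\{\eps_i=0\}$ to $\{\eps_i^*=0\}$, and extends to an isomorphism of the subrings they span \cite{TW,Kat}. Hence it preserves simplicity and reducibility of products.

We put $\tau_i=\sigma_i^{-1}E_i^*$. The next two lemmas are variants of the cuspidal decompositions of \cite{TW}.

\begin{lemma}\label{LS}
Let $A,B$ be simple, and let $\eta$ be a form with a unique maximum point on each of $\Pre A$ and $\Pre B$.

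{\rm(i)} The restriction of $A$ at this point is a simple module $A'\boxtimes A''$, and $A$ is a quotient of $A'\odot A''$. We say that $\eta$ \emph{splits} $A$ into $(A',A'')$.

{\rm(ii)} If $A\odot B$ is simple, so are $A'\odot B'$ and $A''\odot B''$. The converse holds if $A\odot B'\cong B'\odot A$ and $B\odot A'\cong A'\odot B$.
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be the maximum point and $A'\boxtimes A''$ a simple submodule of $\Res_\gamma A$. Then $A$ is a quotient of $A'\odot A''$. The Mackey layers of $\Res_\gamma(A'\odot A'')$ correspond to suffixes $\nu$ of $A'$ which are prefixes of $A''$. Since $\gamma\pm\nu\in\Pre A$, only $\nu=0$ occurs.

(ii) The restriction of $A\odot B$ at $\gamma=|A'|+|B'|$ is $(A'\odot B')\boxtimes(A''\odot B'')$, so (i) gives the first claim. For the converse, $A\odot B$ is a quotient of $A\odot B'\odot B''\cong B'\odot A\odot B''$, hence of $(B'\odot A')\odot(A''\odot B'')$. Thus $\Res_\gamma$ kills no simple quotient of $A\odot B$. By symmetry and duality it kills no simple submodule. Only one composition factor, counted with multiplicity, survives $\Res_\gamma$. It is therefore both the head and the socle, and $A\odot B$ is simple.
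\end{proof}

\begin{lemma}\label{LT}
If $A$ is simple and $\eta(\alpha_i)\ge0$, then
\begin{equation}\label{ptau}
p_A(\eta)=\eps_i^*(A)\,\eta(\alpha_i)+p_{\tau_iA}(s_i\eta).
\end{equation}
If $\eta(\alpha_i)>0$ and $\eta$ splits $A$ into $(A',A'')$, then $\eps_i^*(A')=\eps_i^*(A)$ and $s_i\eta$ splits $\tau_iA$ into $(\tau_iA',\sigma_i^{-1}A'')$.
\end{lemma}

\begin{proof}
Any simple $X$ is a quotient of $L_i^{\odot\eps_i^*(X)}\odot E_i^*X$ and of $E_iX\odot L_i^{\odot\eps_i(X)}$. Hence
\[
p_X(\eta)=\eps_i^*(X)\eta(\alpha_i)+p_{E_i^*X}(\eta),\qquad p_X(s_i\eta)=p_{E_iX}(s_i\eta).
\]
Take $X=\widehat{\tau_iA}$, for which $E_iX=\tau_iA$ and $E_i^*X=E_i^*A$, and put $k=\eps_i^*(X)$. For (\ref{ptau}) it now suffices that $\Pre X$ be stable under $\gamma\mapsto s_i\gamma+k\alpha_i$. View $[X]$ in some $V(\Lambda)$ with $\Lambda(\alpha_i)=k$. As $d_i(X)=0$, the $i$th lowering generator kills $[X]$. So the space generated from $[X]$ by the raising generators is a module for the $i$th copy of $\mathfrak{sl}_2$. Its set of weights $\Lambda-\Pre X$ is thus $s_i$-stable, as required.

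In the second claim, $\eta<0$ on the non-zero prefixes of $A''$, so $\eps_i^*(A'')=0$ and $\eps_i^*(A')=\eps_i^*(A)$. Thus $E_i^*A$ is a composition factor of $E_i^*A'\odot A''$, and by (d) $\tau_iA$ is one of $\tau_iA'\odot\sigma_i^{-1}A''$. Apply (\ref{ptau}) to forms near $\eta$. It shows that $s_i\eta$ has the unique maximum point $|\tau_iA'|$ on both $\Pre\tau_iA$ and $\Pre\tau_iA'$, and $0$ on $\Pre\sigma_i^{-1}A''$. Restricting at $|\tau_iA'|$ gives the claim.
\end{proof}

\para2 We recall some properties of $R$-matrices from \cite{KKK}, \cite[\S3]{KKKO} and \cite[\S3]{KKOP}. Let $A_z$ be the spectral deformation of $A$, with $A_0=A$. Over $\C(z)$ there is a unique homomorphism $A_z\odot B\to B\odot A_z$ which induces the identity from $A_z\boxtimes B$ to the top Mackey layer of $\Res_{|A|}(B\odot A_z)$. It is functorial and multiplicative in $A$ and $B$. For simple $A,B$, let $h(A,B)\ge0$ be its pole order at $z=0$ (denoted $\widetilde\Lambda$ in \cite{KKKO}), and let $r_{A,B}$ be its leading coefficient. Then $h(A,L_i)=\eps_i(A)$, $h(L_i,A)=\eps_i^*(A)$, and
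\[
d(A,B):=h(A,B)+h(B,A)-(|A|,|B|)\ge0.
\]
We have $d(A,B)=0$ if and only if $r_{A,B}$ is an isomorphism. This holds if $A\odot B$ is simple, and the converse is true if $A$ or $B$ is real.

We also use the following non-vanishing lemma. If $Y$ is simple and $V\to X\odot Y$, $Y\odot Z\to W$ are non-zero maps, then the composite $V\odot Z\to X\odot W$ is non-zero. The same holds with all products reversed.

\begin{lemma}\label{LH}
Let $B,X_1,X_2$ be simple, and let $X$ be a simple quotient of $X_1\odot X_2$.

{\rm(i)} $h(X,B)\le h(X_1,B)+h(X_2,B)$, with equality if $d(X_2,B)=0$. If equality holds and $d(X,B)=0$, then $d(X_2,B)=0$.

{\rm(ii)} $h(B,X_1)\le h(B,X)\le h(B,X_1)+h(B,X_2)$, with equality on the right if $d(B,X_1)=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[\S3]{KKKO}. Let $\pi:X_1\odot X_2\to X$ be the projection and
\[
f=(B\odot\pi)(r_{X_1,B}\odot X_2)(X_1\odot r_{X_2,B}).
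\]
Functoriality gives the inequality in (i), with $f=r_{X,B}(\pi\odot B)$ in case of equality and $f=0$ otherwise. If $r_{X_2,B}$ is invertible, then $f\ne0$ by the non-vanishing lemma. If equality holds and $r_{X,B}$ is invertible, then $\pi\odot B$ kills $X_1\odot\ker r_{X_2,B}$, so this kernel is zero by the same lemma. The right half of (ii) is symmetric.

For the left half, put $Y=\Res_{|X_1|}X$ and restrict $B_z\odot X\to X\odot B_z$ at $|B|+|X_1|$. We obtain a map from the bottom Mackey layer $B_z\odot Y$ of the source to the top layer $Y\odot B_z$ of the target, with pole order at most $h(B,X)$. By uniqueness it is the $R$-matrix of $B$ and $Y$. It restricts to that of $B$ and $X_1\subset Y$.
\end{proof}

Removing one letter at a time, we get for simple $A,B$ with $d_i(B)=0$
\begin{equation}\label{hE}
\begin{split}
h(A,B)&=h(E_iA,E_iB)+\eps_i(A)\eps_i^*(B),\\
h(B,A)&=h(B,E_i^*A)+\eps_i(B)\eps_i^*(A).
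\end{split}
\end{equation}
The first line also uses $h(E_iA,B)=h(E_iA,E_iB)$, which follows from Lemma~\ref{LH}(ii) because $h(E_iA,L_i)=0$.

\para3 Let $M=D_\lambda(u^a)$ and let $\kappa$ be the $e$-core of $\lambda$. The \emph{core} of $M$ is $C=D_\kappa(u^a)$. Its class is an extremal vector of $V(\Lambda_a)$, it is real \cite[\S10]{KKKO}, and $|M|-|C|\in\Z_{\ge0}\delta$. Put
\[
\xi=\Lambda_a-(|M|,\cdot\,),\qquad \varphi_i(M)=\eps_i(M)+\xi(\alpha_i)\ge d_i(M).
\]
Choose $i_1,\dots,i_r$ such that $\kappa$ is emptied by deleting all its removable cells of residue $i_1$, then all those of residue $i_2$, and so on. Here the corner cell has residue $a$, and step $k$ deletes $n_k>0$ cells. Then $w=s_{i_1}\cdots s_{i_r}$ is the shortest element with $w\Lambda_a=\Lambda_a-|C|$.

The form $-\xi$ has the unique maximum point $|C|$ on $\Pre M$. Indeed, a weight vector of $V(\Lambda_a)$ killed by the positive imaginary root vectors is extremal \cite[Ch.~12]{Kac}, so $|C|\in\Pre M$. For any other prefix $\gamma$, the weight $w^{-1}(\Lambda_a-\gamma)$ of $V(\Lambda_a)$ equals $\Lambda_a-\nu$ with $\nu\ne0$, and $\xi(\gamma-|C|)=\Lambda_a(\nu)>0$. Thus $-\xi$ splits $M$ into $(C,U)$, and this defines the \emph{tail} $U$.

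By (a), the form $\eta=-\xi-t\hgt$, with $t>0$ small, splits any given simple module $A$. This is the pair $(A',A'')$ of Theorem~\ref{TH2}. Note that $\xi<0$ on the non-zero suffixes of $A'$. Since $w^{-1}\eta$ is negative on all simple roots, Lemma~\ref{LT} computes the splitting in the crystal:
\[
A''=\sigma_{i_1}\cdots\sigma_{i_r}\tau_{i_r}\cdots\tau_{i_1}A,
\]
and $A'$ is the module sent to $\one$ by $\tau_{i_r}\cdots\tau_{i_1}$ with the same successive values of $\eps^*_{i_k}$ as $A$.

Suppose that $\varphi_i(M)=0$. Then $d_i(M)=0$, $\eps_i^*(M)=\delta_{ia}$, and $E_iM$ is an evaluation module at $u^a$ with form $s_i\xi$. We have
\begin{equation}\label{hM}
\begin{split}
h(A,M)&=\delta_{ia}\,\eps_i(A)+h(E_iA,E_iM),\\
h(M,A)&=\eps_i(M)\eps_i^*(A)+h(E_iM,\tau_iA).
\end{split}
\end{equation}
Both lines follow from (\ref{hE}). For the second, compute $h(M,\widehat{\tau_iA})$ by each line of (\ref{hE}) to get $h(M,E_i^*A)=h(E_iM,\tau_iA)$. Lemma~\ref{LH}(i) also gives, for every evaluation module $M$ at $u^a$,
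\begin{equation}\label{bound}
h(A,M)\le\Lambda_a(|A|).
\end{equation}

Part (i) below is close to the formulas of Kashiwara and Kim \cite{KK} for determinantial modules. Part (ii) lets us pass to modules which are not real.

\begin{proposition}\label{PC}
Let $A$ be simple.

{\rm(i)} We have $h(C,A)=p_A(-\xi)$. The product $C\odot A$ is simple if and only if the following integer is zero:
\begin{equation}\label{dC}
d(C,A)=\sum_{k=1}^r\Big(\delta_{i_k a}\,\eps_{i_k}(E_{i_{k-1}}\!\cdots E_{i_1}A)+n_k\,\eps^*_{i_k}(\tau_{i_{k-1}}\!\cdots\tau_{i_1}A)\Big)-(|C|,|A|).
\end{equation}

{\rm(ii)} We have $h(A,M)\ge h(A,C)$ and $h(M,A)\ge h(C,A)$. If $d(M,A)=0$, both are equalities and $d(C,A)=0$.
\end{proposition}

\begin{proof}
(i) A core with a removable cell of residue $i$ has $\varphi_i=0$. Iterate (\ref{hM}), and compare with (\ref{ptau}) and $p_A(-\Lambda_a)=0$.

(ii) The first inequality is Lemma~\ref{LH}(ii). For the second, let $\gamma\in\Pre A$ and let $A_1\boxtimes A_2\subset\Res_\gamma A$ be simple. By Lemma~\ref{LH}(ii) and (\ref{bound}),
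\[
h(M,A)\ge h(M,A_1)\ge(|M|,\gamma)-h(A_1,M)\ge-\xi(\gamma).
\]
The last claim follows from $(|M|,|A|)=(|C|,|A|)$ and $d(C,A)\ge0$.
\end{proof}

\begin{proposition}\label{PM}
Let $X$ be a simple module such that $\xi<0$ on its non-zero suffixes. While $X\ne\one$, choose $i$ with $\eps_i(X)>0$. Fail if $\varphi_i(M)>0$, and otherwise replace $(M,X)$ by $(E_iM,\tau_iX)$. This procedure terminates, and the following are equivalent: it does not fail; $d(M,X)=0$; $h(M,X)=p_X(-\xi)$; $M\odot X$ is simple.
\end{proposition}

\begin{proof}
Here $p_X(-\xi)=-\xi(|X|)$. By Proposition~\ref{PC}(ii) and (\ref{bound}), the second and third conditions are equivalent, and they imply $h(X,M)=\Lambda_a(|X|)$. They also imply that $C\odot X$ is simple. Since $-\xi$ splits $X$ into $(X,\one)$, Lemma~\ref{LS}(ii) shows that they are equivalent to the fourth.

Let $\eps_i(X)>0$, so that $\xi(\alpha_i)<0$ and $X$ is a quotient of $\tilde e_iX\odot L_i$. If $d(M,X)=0$, then (\ref{bound}) forces equality in Lemma~\ref{LH}(i), with $h(L_i,M)=\delta_{ia}$. That lemma gives $d_i(M)=0$, whence $\varphi_i(M)=0$.

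When $\varphi_i(M)=0$, the step decreases $|M|$, and it preserves $h(M,X)-p_X(-\xi)$ by (\ref{ptau}) and (\ref{hM}). It also preserves the hypothesis on $X$, which says that $p_X(\eta)=\eta(|X|)$ for all $\eta$ near $-\xi$. Finally, the conditions hold for $X=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Suppose $M\odot A$ is simple. Then $U\odot A''$ is simple by Lemma~\ref{LS}, and $C\odot A$ is simple by Proposition~\ref{PC}. Moreover
\[
p_{A'}(-\xi)\le h(M,A')\le h(M,A)=p_A(-\xi)=p_{A'}(-\xi),
\]
so $M\odot A'$ is simple by Proposition~\ref{PM}. Conversely, if the three products are simple, so is $C\odot A'$ by Proposition~\ref{PC}, and Lemma~\ref{LS}(ii) applies. The test for $U\odot A''$ is Proposition~\ref{PU} below.
\end{proof}

\para4 Call a simple module \emph{null} if its content is a multiple of $\delta$. Tails are null. In this section and the next, $U$ denotes any null module.

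A function $\theta:I\to\R$ defines a form by $\theta(\alpha_i)=\theta_i-\theta_{i+1}$, and $s_i$ acts on it as the transposition $(i,i+1)$. A simple module $A$ is \emph{$\theta$-semistable} if $\theta(|A|)=p_A(\theta)=0$. We then let $F(A)$ be the convex hull of the prefixes killed by $\theta$. Put
\[
K(U)=\{\theta:\ U\text{ is $\theta$-semistable}\}.
\]
By (a), this cone is defined by inequalities $\theta_r\ge\theta_s$. So it consists of the monotone functions for a preorder on $I$. We have
\begin{equation}\label{Ksig}
K(\sigma_iU)=s_iK(U)\qquad\text{if }\eps_i(U)=0.
\end{equation}
Indeed, (\ref{ptau}) matches the part of $K(U)$ in $\{\theta(\alpha_i)\le0\}$ with the part of $K(\sigma_iU)$ in $\{\theta(\alpha_i)\ge0\}$. If $\eps_i^*(U)=0$, then $\sigma_iU=U$ and we are done. Otherwise $\eps_i(\sigma_iU)>0$, and these parts are the whole cones.

If $\theta(\alpha_i)<0$, then $\sigma_i$ is a bijection from $\theta$-semistable to $s_i\theta$-semistable modules, and it transforms $F$ by $s_i$. This follows from (\ref{ptau}) for forms near $s_i\theta$. A \emph{transport} is a composite of such bijections and their inverses.

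Let $J$ be a level set of $\theta$; we consider only those with at least two elements. Let $\Pi_J$ be the set of roots $\beta=\alpha_r+\cdots+\alpha_{s-1}$, where $r,s$ are cyclically consecutive in $J$. They are the simple roots of an affine root system, and their sum is $\delta$. Distinct $\Pi_J$ are orthogonal, and each real root killed by $\theta$ lies in some $\Z\Pi_J$.

The reflections $s_r,\dots,s_{s-2}$ give a transport taking $\beta$ to a simple root $\alpha_i$. Conjugating $\eps_i,\eps_i^*,E_i^*,\sigma_i$ by it defines $\eps_\beta,\eps_\beta^*,E_\beta^*,\sigma_\beta$ on $\theta$-semistable modules. This is the face crystal construction of Tingley and Webster \cite[\S3]{TW}. The transport depends only on $J$, on $\beta$, and on where $\theta$ exceeds its value on $J$. We have $\eps_\beta^*(A)>0$ if and only if $\beta\in\R_{\ge0}F(A)$, and
\begin{equation}\label{Fin}
\eps_\beta^*(A)\beta+F(E_\beta^*A)\subset F(A).
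\end{equation}
If $A,B$ are $\theta$-semistable and $\eps_\beta(B)=\eps_\beta^*(B)=(\beta,|B|)=0$, then
\begin{equation}\label{strip}
A\odot B\text{ is simple}\iff E_\beta^*A\odot B\text{ is simple}.
\end{equation}
To see this, transport $\beta$ to $\alpha_i$ and use Lemma~\ref{LS} with $\eta(\alpha_i)$ small and positive and $\eta(\alpha_j)=-1$ for $j\ne i$.

Call $A$ \emph{$J$-inert} if $F(A)\perp\Pi_J$. Then for each $\beta\in\Pi_J$ we have $\eps_\beta(A)=\eps_\beta^*(A)=(\beta,|A|)=0$, and $A$ is semistable for $\theta+t(\beta,\cdot\,)$ when $|t|$ is small. To \emph{strip} $A$ along $J$ is to apply operators $E_\beta^*$ with $\beta\in\Pi_J$ and $\eps_\beta^*>0$ for as long as possible.

\begin{lemma}\label{LI}
Let $A$ be $\theta$-semistable.

{\rm(i)} If $\eps_\beta^*(A)=0$ for all $\beta\in\Pi_J$, then $A$ is $J$-inert.

{\rm(ii)} If $A$ is null and not $J$-inert, stripping $A$ along $J$ uses every $\beta\in\Pi_J$.
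\end{lemma}

\begin{proof}
(i) The hypothesis passes to left factors whose content is killed by $\theta$. By induction on height, all vertices of $F(A)$ other than $|A|$ are orthogonal to $\Pi_J$. If $|A|$ is not, then $c=(\beta,|A|)>0$ for some $\beta\in\Pi_J$, because these roots sum to $\delta$. By (b), $\eps_\beta(A)\ge c$. The vertex $|A|-\eps_\beta(A)\beta$ of $F(A)$ then pairs negatively with $\beta$, a contradiction.

(ii) By (i), the content removed is a non-zero element of $\Z_{\ge0}\Pi_J$ orthogonal to $\Pi_J$. So it is a positive multiple of $\delta$.
\end{proof}

\begin{lemma}\label{LK}
There is a unique ordered partition of $I$ into \emph{layers} $J_1,\dots,J_t$, with certain layers of size at least $2$ designated as \emph{tight}, such that
\[
K(U)=\{\theta:\ \theta\text{ is constant on tight layers, and }\theta_r\ge\theta_s\text{ for }r\in J_j,\ s\in J_{j+1}\}.
\]
If $\theta$ is in the relative interior of $K(U)$ and $J$ is a level set of $\theta$, then $U$ is $J$-inert if and only if $J$ is not a tight layer.
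\end{lemma}

\begin{proof}
Let $\theta$ be in the relative interior, so that all of $K(U)$ vanishes on $F(U)$. Let $J$ be a level set. If $J$ is an equivalence class of the preorder, then $\theta+t(\beta,\cdot\,)\notin K(U)$ for $\beta\in\Pi_J$ and $t\neq0$, so $U$ is not $J$-inert. If $J$ is not a class, some $\beta\in\Pi_J$ is not killed by $K(U)$. By (\ref{Fin}) it is never used in stripping, so $U$ is $J$-inert by Lemma~\ref{LI}(ii). Then $\sigma_\beta U=U$ for all $\beta\in\Pi_J$, and by (\ref{Ksig}) all permutations of $J$ preserve $K(U)$.

If $r,s$ are incomparable, $\theta_r-\theta_s$ takes both signs on $K(U)$, so it vanishes somewhere in the relative interior. By the above, the transposition $(r,s)$ preserves the preorder. It follows that $\{r\}$ and $\{s\}$ are classes, and that the relation ``equal or incomparable'' is transitive. The tight layers are the classes of size at least $2$. The other layers are the maximal sets of pairwise incomparable elements among the rest.
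\end{proof}

The \emph{cuts} of $U$ are the sets $J_1\cup\dots\cup J_j$ with $0<j<t$. Call $\theta$ \emph{central} for $U$ if it is constant on each layer and strictly decreasing along them.

If a $\theta$-semistable module $B$ is inert for all level sets, then (a) gives $F(B)\subset\R\delta$. So $B$ is null and $\theta$ is interior to $K(B)$. This applies to the module $U^\circ$ obtained by stripping $U$ along all its tight layers, in an order that we fix. The operators used are the same for all $\theta$ in the relative interior of $K(U)$. Hence all these $\theta$ are interior to $K(U^\circ)$, and the cuts of $U^\circ$ are cuts of $U$. We define
\[
\B(U)=\{\text{cuts of }U^\circ\}\ \cup\ \{J_1\cup\dots\cup J_{j-1}\cup S:\ J_j\text{ tight},\ \emptyset\ne S\subsetneq J_j\}.
\]

A cut of $U$ between two non-tight layers is a cut of $U^\circ$. Otherwise, exchanging the values of a central $\theta$ on these layers gives some $\theta'\in K(U^\circ)$. The stripping operators are the same for $\theta'$, and undoing them preserves $\theta'$-semistability. This would give $\theta'\in K(U)$, which is false. Therefore \emph{each cut of $U$ is a union or an intersection of members of $\B(U)$}. Also, \emph{$\B(U)\ne\emptyset$ if $U\ne\one$}, because $U$ then has a prefix $\alpha_i$, hence a cut or a tight layer.

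\para5 We now reduce products with null modules to the following case, which is a reformulation of results of Kleshchev and Muth.

\begin{lemma}\label{LKM}
Let $B_1,\dots,B_m$ be null modules whose cones $K(B_k)$ have a common interior point. Their product is simple if and only if no two of them have a common cut.
\end{lemma}

\begin{proof}
After a perturbation and a transport, the common point satisfies $\theta_1>\dots>\theta_e$. Take the cuspidal decomposition of $B_k$ for a balanced convex order \cite[Theorem~1]{KM}. Its real roots above $\delta$ have $\theta>0$ and add up to a prefix, so there are none. As $B_k$ is null, there are none below $\delta$ either. By \cite[Theorem~5.10]{Kl},
\[
B_k\cong L_1(\mu^{(1)})\odot\cdots\odot L_{e-1}(\mu^{(e-1)})
\]
for some partitions $\mu^{(j)}$, and all products of this form are simple. Here $L_j(\mu)$ is a composition factor of the $|\mu|$th power of the minuscule module $L_{\delta,j}$. The words of $L_{\delta,j}$ consist of $0$, then a shuffle of $(1,\dots,j-1)$ with $(e-1,\dots,j+1)$, then $j$.

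So $L_{\delta,j}$ has no tight layer and the single cut $\{1,\dots,j\}$. Since $K(L_j(\mu))\supset K(L_{\delta,j})$, the same holds for $L_j(\mu)$ when $\mu\ne\emptyset$. The cuts of $B_k$ thus record which $\mu^{(j)}$ are non-empty. By \cite[Theorem~5]{KM}, $L_j(\mu)\odot L_j(\nu)$ decomposes by the Littlewood--Richardson rule. It is therefore reducible when $\mu,\nu\ne\emptyset$.
\end{proof}

\begin{proposition}\label{PU}
Let $U$ be null, $\theta$ central for $U$, and $\Pi$ the union of the $\Pi_J$. For $A$ simple, $U\odot A$ is simple if and only if $A$ is $\theta$-semistable and the following finite procedure does not fail. The choices of $\beta$ are arbitrary.
\begin{enumerate}
\item While some $\beta\in\Pi$ has $\eps_\beta^*(U)>0=\eps_\beta(U)$: fail if $\eps_\beta(A)>0$, and otherwise apply $\sigma_\beta$ to both $U$ and $A$.
\item While some $\beta\in\Pi$ has $\eps_\beta^*(A)>0$: fail if $\eps_\beta(U)>0$, and otherwise replace $A$ by $E_\beta^*A$.
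\item Now $A$ is null. Fail if $A$ and $U^\circ$ have a common cut.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $U\odot A$ is simple. Since $(|U|,|A|)=0$, we have $h(A,U)=h(U,A)=0$. Lemma~\ref{LH}(ii) gives
\begin{equation}\label{obs}
\eps_i(A)\eps_i^*(U)=\eps_i(U)\eps_i^*(A)=0\qquad(i\in I).
\end{equation}
Let $\zeta$ be a form with $\zeta(\delta)>0$, such that $\theta(\alpha)<0$ for each of the finitely many positive roots $\alpha$ with $\zeta(\alpha)<0$. We show that $p_A(\zeta)=\zeta(|A|)$, by induction on the number of these roots. This is clear if there are none. Otherwise some $\zeta(\alpha_i)<0$. Then $\theta(\alpha_i)<0$, so $\eps_i(U)=0$, and $i,i+1$ lie in different layers. Thus $K(U)$ is not $s_i$-stable, and $\eps_i^*(U)>0$ by (\ref{Ksig}). By (\ref{obs}), $\eps_i(A)=0$. Now use (\ref{ptau}) and the inductive hypothesis for $(\sigma_iU,\sigma_iA,s_i\theta,s_i\zeta)$.

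Taking $\zeta=\hgt+t\theta$ with $t\to\infty$ shows that $\theta\ge0$ on the suffixes of $A$. The symmetry reversing words shows that $\theta\le0$ on its prefixes. So $A$ is $\theta$-semistable.

Now let $A$ be any $\theta$-semistable module. A failure in step 1 or 2 implies reducibility, by (\ref{obs}) after a transport. The moves of step 1 preserve simplicity and reducibility by (d). They occur only in tight layers, so they leave $K(U)$ unchanged. After step 1, $\eps_\beta(U)=0$ implies $\eps_\beta^*(U)=0$, so (\ref{strip}) covers the moves of step 2. After step 2, $A$ is inert for all layers by Lemma~\ref{LI}(i). By (\ref{strip}) we may replace $U$ by $U^\circ$, and Lemma~\ref{LKM} gives step 3.

It remains to see that step 1 ends. Let $\Omega(U)$ be the set of forms $\zeta$ with $\zeta(\delta)=1$ and $\zeta\ge0$ on $|U|-F(U)$. For $J$ tight, the roots in $\Z\Pi_J$ vanish on $K(U)$. By duality of cones they lie in $\R_{\ge0}(|U|-F(U))+\R\delta$, as do their negatives. So each is bounded on $\Omega(U)$, and only finitely many of them take both signs there. In a move of step 1, (\ref{ptau}) and $\eps_\beta(\sigma_\beta U)>0$ give
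\[
\Omega(\sigma_\beta U)=s_\beta\big(\Omega(U)\cap\{\zeta(\beta)\le0\}\big).
\]
Both $\Omega(U)$ and $\Omega(\sigma_\beta U)$ contain $\hgt/e$, so $\beta$ takes both signs on $\Omega(U)$. The move therefore lowers the number of such roots.
\end{proof}

\begin{proposition}\label{PN}
A product $U_1\odot\cdots\odot U_m$ of null modules is simple if and only if condition {\rm(ii)} of Theorem~\ref{TH3} holds for all $k\ne l$.
\end{proposition}

\begin{proof}
Consider the following condition.
\begin{quote}
$(*)$ For $k\ne l$, each cut of $U_k$ is comparable under inclusion with each cut of $U_l$ and divides no tight layer of $U_l$. Moreover $U_k$ and $U_l$ have no common tight layer.
\end{quote}

Simplicity implies $(*)$. By Proposition~\ref{PU}, $K(U_l)$ contains all functions central for $U_k$. Being closed, it contains the indicator functions of the cuts of $U_k$, which gives the first half of $(*)$. Suppose $J$ is a common tight layer, and run the procedure on $(U,A)=(U_k,U_l)$. By (\ref{Ksig}), $J$ is still tight for both after step 1, so neither is $J$-inert. By Lemma~\ref{LI}(i), some $\beta\in\Pi_J$ has $\eps_\beta^*(U)>0$, hence $\eps_\beta(U)>0$. Begin step 2 by stripping along $J$. By Lemma~\ref{LI}(ii) this root is used, and the procedure fails.

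Condition (ii) also implies $(*)$. A set comparable with all members of a family is comparable with their unions and intersections. So each cut of $U_k$ is comparable with all members of $\B(U_l)$, and then with all cuts of $U_l$. On the other hand, a set containing $r$ but not $s$, with $r,s$ in a tight layer $J_j$ of $U_l$, is incomparable with $J_1\cup\dots\cup J_{j-1}\cup\{s\}\in\B(U_l)$. So neither a cut of $U_k$ nor a member of $\B(U_k)$ divides $J_j$.

Now assume $(*)$. The cuts of all the $U_k$ form a chain. The sum $\theta$ of their indicator functions lies in the relative interior of every $K(U_k)$. A tight layer $J$ of $U_k$ is a level set of $\theta$, and the other $U_l$ are $J$-inert by Lemma~\ref{LK}. They remain so under stripping, by (\ref{Fin}). By (\ref{strip}), the product is simple if and only if $U_1^\circ\odot\cdots\odot U_m^\circ$ is. By Lemma~\ref{LKM}, this means that no two $U_k^\circ$ share a cut. Under $(*)$, members of $\B(U_k)$ and $\B(U_l)$ are always comparable, and can coincide only as a common cut of $U_k^\circ$ and $U_l^\circ$. So this last condition is (ii).
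\end{proof}

\para6 We can now prove the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{TH3}]
Condition (i) is necessary by Proposition~\ref{PC}(ii), so assume it. Let $N$, $C$, $V$ be the products of the $M_k$, $C_k$, $U_k$ respectively. By Proposition~\ref{PN}, we must show that $N$ is simple if and only if $V$ is.

For $k\ne l$, Proposition~\ref{PC}(ii) gives $d(C_k,C_l)=0$ and $h(C_k,M_l)=h(C_k,C_l)$. The $C_k$ are real, so $C$ is simple. Lemma~\ref{LH}(ii) gives $h(C_k,U_l)=0$, that is, $p_{U_l}(-\xi_k)=0$, where $\xi_k$ is the form attached to $M_k$. This also holds for $k=l$, by the definition of the tail.

Put $\phi(X)=\sum_kp_X(-\xi_k)$. This function is additive on products, and does not increase on passing to composition factors or left factors. We have just seen that $\phi(V)=0$. Since $-\xi_l$ is maximal on $\Pre C_l$ only at $|C_l|$, a proper left factor of $C_l$ has $\phi<\phi(C_l)$. Hence a proper left factor of $C$ has $\phi<\phi(C)$.

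Let $\langle X\rangle$ be the coefficient of $[C]$ in $[\Res_{|C|}X]$, an element of the Grothendieck group. If $\phi(Y)=0$, comparing values of $\phi$ shows that only the bottom Mackey layer of $C\odot Y$ contributes. So $\langle C\odot Y\rangle=[Y]$.

By (i), $N$ is a quotient of
\[
M_1\odot\cdots\odot M_{m-1}\odot C_m\odot U_m\cong C_m\odot M_1\odot\cdots\odot M_{m-1}\odot U_m,
\]
and so, inductively, of $C\odot V$. Thus $\langle N\rangle\le[V]$, and the Mackey filtration gives equality.

If $N$ is simple, it is a quotient of $C\odot Y$ for a composition factor $Y$ of $V$. Then $[V]\le[Y]$, so $V$ is simple. Conversely, let $V$ be simple. Exactly one composition factor $L$ of $N$ has $\langle L\rangle\ne0$. Every simple quotient of $N$ has this property, by Frobenius reciprocity. So does every simple submodule, by the same argument for the reversed product and duality. Hence $N$ is simple.
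\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
The case $e=\infty$ is \cite{LT}. We may assume that $\lambda\ne\emptyset$ and $z_k=u^{a_k}$. If $u=1$ and $m\ge2$, the product is the evaluation of a reducible module of the symmetric group, and $\mathcal Z_\lambda=\{1\}$. So let $2\le e<\infty$. By Theorem~\ref{TH3} we may take $m=2$. Put $c=a_2-a_1$.

Suppose $\lambda$ is not an $e$-core. Its abacus has a gap at some position $x$ and a bead at $x+e$. For $0<j<e$, position $x+j$ is a bead or a gap, so $j$ or $e-j$ is a hook length. Thus $\mathcal Z_\lambda=u^\Z$, and we must show that the product is reducible. As $U_1\ne\one$, there is some $P\in\B(U_1)$. The module $M_2$ is obtained from $M_1$ by shifting all residues by $c$. Stripping $U_2$ in the shifted order, we get $P+c\in\B(U_2)$. These two sets have the same size, so condition (ii) fails.

Suppose $\lambda$ is an $e$-core. Then the product is simple if and only if $d(C_1,C_2)=0$. Let $v\in\C^*$ have infinite order, and let $S(b)$ be the evaluation module of $\widehat H_n(v)$ with partition $\lambda$ at $v^b$. The first line of (\ref{hM}) holds for $v$ with the same proof.

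Let $i_1,\dots,i_r$ be a sequence of residues emptying $C_1$, and delete in turn all removable cells of these residues from the diagram of $C_2$. By (\ref{hM}), $h(C_2,C_1)$ is the number of deleted cells of residue $a_1$. For the parameter $v$, replace each $E_i$ by the product of the commuting operators $E_j$ with $j\equiv i \pmod e$. A core with a removable cell of residue $i$ has no addable one. So (\ref{hM}) applies at every step to each $S(b)$ with $b\equiv a_1$. It shows that $h(S(a_2),S(b))$ counts the same deleted cells, but only those $(x,y)$ with $a_2+y-x=b$. Hence $h(C_2,C_1)=\sum_{b\equiv a_1}h(S(a_2),S(b))$. The pole order in the other direction and the pairing of contents decompose in the same way. Therefore
\[
d(C_1,C_2)=\sum_{b\equiv a_1\ (\mathrm{mod}\ e)}d\big(S(b),S(a_2)\big).
\]
All terms are non-negative. By \cite{LT}, the $S(b)$ are real, and the term indexed by $b$ vanishes if and only if $|a_2-b|$ is not a hook length of $\lambda$. So the sum vanishes if and only if $u^c\notin\mathcal Z_\lambda$.
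\end{proof}

\noindent{\bf Remark.} For distinct partitions our criteria are finite procedures in the crystal, not closed formulas like that of \cite{LNT}. We do not treat fields of positive characteristic, where Lemma~\ref{LKM} fails because of Steinberg's tensor product theorem.

\medskip
A chain of proper non-empty subsets of $I$ has at most $e-1$ members. Theorem~\ref{TH3} therefore gives the following bound. It is attained by the product of the $e-1$ minuscule modules, which are evaluation modules at $1$.

\begin{corollary}
Let $u$ have order $e$, with $2\le e<\infty$. If $D_{\lambda^{(1)}}(u^{a_1})\odot\cdots\odot D_{\lambda^{(m)}}(u^{a_m})$ is simple, then at most $e-1$ of the $\lambda^{(k)}$ are not $e$-cores.
\end{corollary}

\end{document}
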